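# Evaluating multiclass probabilistic classifiers: Optimal binning and score decompositions beyond two classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For binary outcomes, the pool-adjacent-violators (PAV) algorithm produces a forecast that is calibrated and at least as good as every isotonic recalibration, under all proper scoring rules at once. CORP reliability diagrams and score decompositions rest on this fact, which fails for natural multiclass versions of isotonic regression. Here we obtain it for any number $K$ of classes. We show that PAV selects the coarsest binning within which the forecast has no skill under any proper scoring rule. If cases may be shared between bins, this description becomes a linear program that makes sense for every $K$ and has no tuning parameter. Its solution is exactly calibrated, is at least as good as every isotonic recalibration under every proper scoring rule, and yields nonnegative score components. It is consistent under monotonicity and mild moment conditions. For $K\ge3$ and regular designs it estimates Brier miscalibration at the rate $n^{-1/(K-1)}$, up to logarithms. No calibrated method with nonnegative miscalibration terms does better, and none is consistent for all forecast distributions.

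## 1 Introduction

A probabilistic classifier is calibrated if, among the cases that receive a given probability vector, the classes occur with the stated frequencies. For two classes, Dimitriadis, Gneiting and Jordan (1) replaced ad hoc binning by the CORP approach, which is consistent, optimally binned, reproducible, and based on the PAV algorithm. Its foundation is a universality property: a single calibrated forecast solves the isotonic regression problem for all proper scoring rules (2, 3). Many classifiers, however, distinguish three or more classes, and the probability simplex has no natural order. This paper shows that the universality property can be had nevertheless, and determines its statistical price.

## 2 Multiclass recalibration: Isotonic regression and its obstacles

The customary approach applies PAV to each class and renormalizes (4), which in general does not give joint calibration. Arad and Rosset (5) account for the normalization when fitting, and Resin (6) uses isotonic estimators in multiclass score decompositions. For ordered outcomes, Arnold et al. (7) decompose the continuous ranked probability score.

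Two proposals work directly on the simplex. Berta, Bach and Jordan (8) give a recursive binning that is exactly calibrated and agrees with PAV for two classes. The evidence that it avoids overfitting is empirical. Bao, Eshraghi and Wang (9) fit cyclically monotone maps by least squares, and so target a single loss. Indeed, Hu, Tian and Yang (10, Appendix B) show that the solution of multiclass isotonic regression depends on the loss.

A related literature on omniprediction seeks one predictor that serves many losses out of sample, up to an additive error. Rivkin, Okoroafor and Kim (11) find its multiclass sample complexity for Lipschitz losses. They also show that for $K\ge3$ the task is impossible for the class of all proper losses. Our lower bounds are similar in spirit, but concern a different quantity. A score decomposition tolerates no additive error, because its components must be nonnegative on the data at hand.

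Here we constrain the residuals within bins, rather than the fitted values. The resulting method has the four properties that define CORP.

**Consistency.** The recalibrated forecast and the miscalibration measure converge to their population counterparts. For the Brier miscalibration term the rate is best possible, up to logarithms.

**Optimality.** On every dataset, the recalibrated forecast is calibrated and scores at least as well as any isotonic recalibration, under all proper scoring rules simultaneously.

**Reproducibility.** The binning is the unique solution of an optimization problem without tuning parameters. It is computable in time polynomial in both $n$ and $K$.

**PAV for two classes.** If $K=2$, the method returns the PAV solution exactly.

## 3 Multiclass CORP: Optimal binning via linear programming

Let $d=K-1$, and let $\Delta\subset\mathbb R^K$ be the probability simplex, with affine hull $\mathbb A$ and tangent space $H=\{v:\sum_kv^k=0\}$. Superscripts denote coordinates, and $|\cdot|$ is the Euclidean norm. The data are forecasts $x_1,\dots,x_n\in\Delta$ and outcomes $y_1,\dots,y_n\in\{e_1,\dots,e_K\}$.

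A scoring rule assigns a penalty $\mathsf S(q,e_k)\in(-\infty,\infty]$. We write $\mathsf S(q,q')=\sum_kq'^k\,\mathsf S(q,e_k)$, with $0\cdot\infty=0$. The rule is *proper* if $\mathsf S(q',q')$ is finite and at most $\mathsf S(q,q')$ for all $q,q'$. It is strictly proper if equality forces $q=q'$ (12). The Brier score is $|q-y|^2$, and the logarithmic score is $-\log\langle q,y\rangle$.

A *cell* of side $2^{-j}$, $j\ge0$, is a nonempty set $\{x\in\mathbb A:\lfloor2^jx^k\rfloor=m_k\text{ for all }k\}$. A *bin* is the nonempty set of all cases whose forecasts lie in a given cell, or on a given closed segment between two forecasts, which may coincide. There are $O(n^2)$ bins, and for $K=2$ they are the intervals. We write $\bar y_B$ for the mean outcome in bin $B$, and denote other bin means likewise.

A *binning* is a family of weights $w_B\ge0$ such that
$$\sum_{B\ni i}w_B=1\qquad(i=1,\dots,n).\tag*{[1]}$$
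Its *effective number of bins* is $N(w)=\sum_Bw_B$. For an ordinary partition this is the number of parts. The recalibrated forecast $\hat x_i$ equals $\bar y_B$ with probability $w_B$, for $B\ni i$. Its mean is $z_i=\sum_{B\ni i}w_B\bar y_B$.

We call a binning *exhaustive* if
$$\sum_i\mathsf S(x_i,z_i)\le\sum_i\mathsf S(x_i,y_i)\quad\text{for every real-valued proper }\mathsf S.\tag*{[2]}$$
The left side is the expected score of the original forecast after each outcome has been replaced by a random outcome from the same bin. Thus [2] says that the forecast has no skill left within bins.

**Definition.** The *multiclass CORP binning* minimizes $N(w)$ among exhaustive binnings. Among several minimizers, it is the one with the smallest $\sum_Bw_B^2$.

Condition [2] has a finite description. If $v_1,\dots,v_m$ are the distinct forecast values, it holds if and only if there are $\lambda_{ab}\ge0$ with
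$$\sum_{i:\,x_i=v_a}(y_i-z_i)=\sum_b(\lambda_{ba}v_b-\lambda_{ab}v_a)\qquad(a=1,\dots,m).\tag*{[3]}$$
Minimizing $N(w)$ is therefore a linear program with $O(n^2)$ variables and $O(nK)$ equality constraints. For $K=2$, condition [2] is the classical dual constraint of isotonic regression (2).

## 4 Score decomposition: Miscalibration (MCB), discrimination (DSC), and uncertainty (UNC)

With $\bar y$ the overall mean outcome, let
$$\bar{\mathsf S}_X=\frac1n\sum_i\mathsf S(x_i,y_i),\qquad\bar{\mathsf S}_C=\frac1n\sum_Bw_B\sum_{i\in B}\mathsf S(\bar y_B,y_i),\qquad\bar{\mathsf S}_R=\mathsf S(\bar y,\bar y).$$
As in (1), we decompose
$$\bar{\mathsf S}_X=\underbrace{(\bar{\mathsf S}_X-\bar{\mathsf S}_C)}_{\mathsf{MCB}}-\underbrace{(\bar{\mathsf S}_R-\bar{\mathsf S}_C)}_{\mathsf{DSC}}+\underbrace{\bar{\mathsf S}_R}_{\mathsf{UNC}}.$$

To state optimality we need a notion of isotonicity. We call $g_1,\dots,g_n\in\Delta$ an *$\mathsf S$-isotonic recalibration* if $g_i=g_j$ whenever $x_i=x_j$, the sum $\sum_i\mathsf S(g_i,x_i)$ is finite, and
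$$\sum_i\mathsf S(g_i,x_i)\le\sum_i\mathsf S(g_{\sigma(i)},x_i)\quad\text{for every permutation }\sigma.\tag*{[4]}$$
That is, someone who believes the original forecasts would not reassign the new values among the cases. The original forecast itself satisfies [4].

For $K=2$ and real-valued strictly proper $\mathsf S$, this is ordinary isotonicity. For the Brier score it is the constraint used in (9). For the logarithmic score it covers every map $g^k\propto m_k(x^k)$ with positive nondecreasing $m_k$, including temperature scaling and corrections of class priors.

Theorem 1 in Appendix A shows the following, for every dataset and every proper scoring rule.

- The recalibrated forecast is calibrated.
- No $\mathsf S$-isotonic recalibration has a mean score below $\bar{\mathsf S}_C$.
- $\mathsf{MCB}\ge0$ and $\mathsf{DSC}\ge0$, with the same cases of equality as for two classes.

The counterexample in (10) does not apply, because the recalibrated forecast need not itself be isotonic. The passage from [2] to optimality is a one-sided version of an argument of Gopalan et al. (13). One-sided conditions for binary recalibration also appear in (14). If $\mathsf S$ is convex in the forecast, as the Brier and logarithmic scores are, Jensen's inequality extends optimality to the nonrandom forecast $z_i$.

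## 5 Large samples: The price of universality

Calibration and optimality alone are easily achieved, by putting each distinct forecast in its own bin. The main difficulty is to prove that exhaustive binnings with few bins exist.

Let the cases be independent copies of $(X,Y)$. The conditional event probability (CEP) is $p(x)=\mathbb E[Y\mid X=x]$, defined on a set $\Omega\subset\Delta$ that carries $X$. Put $p_i=p(x_i)$ and $L=\log n$.

A map $\theta:A\to H$ on a set $A\subset\mathbb A$ is *cyclically monotone* if there is a real function $\varphi$ with
$$\varphi(x')\ge\varphi(x)+\langle\theta(x),x'-x\rangle\qquad(x,x'\in A).\tag*{[5]}$$
By Rockafellar's theorem (15), this is equivalent to the usual condition on cycles. We call the CEP *monotone* if one of the following holds.

- **(M1)** There are a cyclically monotone $\tau:\Omega\to H$ and $\kappa>0$ such that, for all $x,x'\in\Omega$,
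$$\langle\tau(x)-\tau(x'),p(x)-p(x')\rangle\ge\kappa\big(|\tau(x)-\tau(x')|^2+|p(x)-p(x')|^2\big).$$
- **(M2)** All $p^k$ are positive, and the projection of $\log p$ onto $H$ is cyclically monotone.

For $K=2$, (M1) says that $p$ is nondecreasing. In general it covers calibrated forecasts and all gradients of convex functions, continuous or not. It also covers all strongly monotone Lipschitz maps, which need not be gradients.

We use two conditions on the population.

- **(G)** $X$ has a density $f$ on $\mathbb A$. For some $a>0$, $\mathbb Ef(X)^a$ and all $\mathbb E\,p^k(X)^{-a}$ are finite.
- **(R)** $\Omega$ is compact and convex with interior points in $\mathbb A$. On $\Omega$, $X$ has a density that is bounded and bounded away from zero, and all $p^k\ge\delta>0$.

Condition (G) holds, for example, for Dirichlet distributed forecasts that are calibrated up to temperature scaling.

Let $K\ge3$. Under (G), the CORP binning has $N=O(n^{1-\gamma})$ for some $\gamma>0$, whatever the shape of the CEP (Theorem 2). For bounded scores, MCB therefore never overstates miscalibration in the limit. If the CEP is monotone, the recalibrated forecast and MCB are consistent (Theorem 3). Under (R) we obtain the rates in Table 1.

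**Table 1.** Orders of magnitude for $K\ge3$ and $d=K-1$, under (R) with a monotone CEP. The lower bounds hold already for calibrated forecasts (Theorem 4).

| Quantity | Multiclass CORP | Lower bound | The lower bound applies to |
|---|---|---|---|
| Effective number of bins | $n^{1-1/d}L^3$ | $n^{1-1/d}/L$ | every exhaustive binning |
| Error of the Brier MCB term | $n^{-1/d}L^4$ | $n^{-1/d}$ | every calibrated recalibration with $\mathsf{MCB}\ge0$ for all proper $\mathsf S$ |
| Mean squared error of $\hat x_i$ | $n^{-1/d}L^4$ | none claimed | |

Some assumption on the forecast distribution is unavoidable. For calibrated forecasts on a circle, every method in the class of the second row reports miscalibration that stays bounded away from zero.

The upper bounds come from pooling violators. By duality, it suffices to treat one scoring rule at a time. Cells of suitable size leave only a little skill within bins. We cancel it by giving small weight to pairs of cases whose outcomes contradict their forecasts. The key fact, Lemma 2, is that such pairs are plentiful, and that their effect is proportional to the oscillation of the scoring rule, however irregular the rule is.

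## 6 Discussion

The universality of PAV does not depend on an order. It extends to any number of classes once PAV is viewed as the coarsest exhaustive binning. Nonnegative components for all proper scoring rules then cost a spurious miscalibration of order $n^{-1/(K-1)}$, up to logarithms.

The choice of bins is flexible. The statistical results hold for any larger family of convex bins that has polynomial size and is chosen without the outcomes.

Several questions remain open. Our bounds differ by powers of $\log n$, and their constants depend on $K$. For $K=3$, the mean squared error matches, up to logarithms, the minimax rate for Lipschitz regression in the plane (16). For $K\ge4$ we do not claim that it is optimal. We do not know whether ordinary partitions can replace shared cases. We have not studied uncertainty bands or numerical performance.

## Appendix A: Properties of the binning and the score decomposition

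Call $s_1,\dots,s_n\in\mathbb R^K$ *admissible* if $\langle s_i,x_i\rangle\le\langle s_j,x_i\rangle$ for all $i,j$, and $s_i=s_j$ whenever $x_i=x_j$. The vectors $s_i=(\mathsf S(x_i,e_k))_k$ of a real-valued proper rule are admissible. Conversely, admissible vectors arise from the proper rule that assigns to $q$ a vector $s_j$ minimizing $\langle s_j,q\rangle$, with $j=i$ at $q=x_i$. Hence [2] is equivalent to
$$\sum_i\langle s_i,y_i-z_i\rangle\ge0\quad\text{for all admissible }s.\tag*{[6]}$$

Let $\theta_i$ be the projection of $-s_i$ onto $H$, and let $\varphi(x_i)=-\langle s_i,x_i\rangle$. Then admissibility becomes [5] on the set of forecast values. Every solution of [5] arises in this way, from $s_i^k=-\varphi(x_i)-\langle\theta_i,e_k-x_i\rangle$. So the cyclically monotone vectors $\theta=(\theta_i)$ form a polyhedral cone $\mathcal C\subset H^n$, and [2] is also equivalent to
$$\sum_Bw_B\operatorname{cov}_B(\theta)\le0\quad\text{for all }\theta\in\mathcal C,\qquad\operatorname{cov}_B(\theta):=\sum_{i\in B}\langle\theta_i,y_i-\bar y_B\rangle.\tag*{[7]}$$

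A randomized forecast is *calibrated* if $\mathbb E[y_i\mid\hat x_i]=\hat x_i$ when the case $i$ is drawn uniformly.

**Theorem 1.** *Let $K\ge2$, and let the data be arbitrary.*

*(a) The CORP binning exists and is unique. For rational forecasts it is computable in polynomial time.*

*(b) If $K=2$, it is the partition into the level sets of the PAV solution.*

*Furthermore, for every exhaustive binning and every proper $\mathsf S$:*

*(c) The recalibrated forecast is calibrated, and $\bar{\mathsf S}_C\le\frac1n\sum_i\mathsf S(g_i,y_i)$ for every $\mathsf S$-isotonic $g$.*

*(d) $\mathsf{MCB}\ge0$, with equality if the original forecast is calibrated. If $\mathsf S$ is strictly proper, equality holds only then.*

*(e) $\mathsf{DSC}\ge0$, with equality if the recalibrated forecast is constant. If $\mathsf S$ is strictly proper, equality holds only then.*

**Proof.** (a) Farkas' lemma, applied to [6] with the constraints $\langle s_b-s_a,v_a\rangle\ge0$, gives [3]. The partition into groups of tied forecasts is feasible, because it makes the left side of [3] vanish. The feasible weights thus form a nonempty polytope, and $\sum w_B^2$ has a unique minimizer on the optimal face.

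The bins can be listed in polynomial time, since cells of polynomial depth separate distinct rational forecasts. Linear and convex quadratic programs are solvable in polynomial time (17).

(b) Identify forecasts and outcomes with scalars, so that $\mathcal C$ consists of the nondecreasing functions of the forecast. Call the level sets of the PAV solution blocks. We use the standard fact (2) that, with ties kept together, initial segments of a block have mean outcome at least the block mean, and final segments have mean outcome at most the block mean. Summation by parts gives $\operatorname{cov}_B(\theta)\le0$ for each block $B$ and each $\theta\in\mathcal C$. So the PAV partition is exhaustive.

Now let $w$ be exhaustive, and take $\theta$ to be the PAV solution. A bin within a block has $\operatorname{cov}_B(\theta)=0$. A bin that meets several blocks consists of a final segment, possibly some whole blocks, and an initial segment. Both $\theta$ and the mean outcome increase strictly along these pieces, so $\operatorname{cov}_B(\theta)>0$. By [7], such bins have weight zero. By [1], the bins within any block then have total weight at least one, with equality only if the block itself has weight one.

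(c) Given the selected bin $B$, the case is uniform on $B$, so its mean outcome is $\bar y_B$. This proves calibration.

By [4], the directed graph with edge lengths $\mathsf S(g_j,x_i)-\mathsf S(g_i,x_i)$ from $j$ to $i$ has no negative cycle. Shortest path potentials give real numbers $c_i$ with
$$\mathsf S(g_i,x_i)+c_i\le\mathsf S(g_j,x_i)+c_j\quad\text{for all }i,j.$$
In particular, $c_i=c_j$ for tied forecasts. Put $s_i^k=\min\{\mathsf S(g_i,e_k),T\}+c_i$. These vectors are admissible for all large $T$, because each $\mathsf S(g_i,x_i)$ is finite. Apply [6], let $T\to\infty$, and use propriety:
$$\sum_i\mathsf S(g_i,y_i)\ge\sum_Bw_B\sum_{i\in B}\mathsf S(g_i,\bar y_B)\ge\sum_Bw_B|B|\,\mathsf S(\bar y_B,\bar y_B)=n\bar{\mathsf S}_C.\tag*{[8]}$$

(d) Take $g_i=x_i$ in [8]. If $\mathsf S$ is strictly proper, equality forces $x_i=\bar y_B$ whenever $i\in B$ and $w_B>0$, so the forecast is calibrated.

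Conversely, suppose the forecast is calibrated. Each bin is a union of tied groups, and propriety on each group gives $\sum_{i\in B}\mathsf S(x_i,y_i)\le\sum_{i\in B}\mathsf S(\bar y_B,y_i)$. Hence $\mathsf{MCB}\le0$.

(e) We have $n\,\mathsf{DSC}=\sum_Bw_B|B|\{\mathsf S(\bar y,\bar y_B)-\mathsf S(\bar y_B,\bar y_B)\}$. A constant calibrated forecast equals $\bar y$, and the claims follow from propriety. ∎

## Appendix B: The effective number of bins

From now on, $c$ and $C$ denote positive constants that depend only on $K$ and the population. "With high probability" means with probability $1-O(n^{-2})$.

**Theorem 2.** *Let $K\ge3$. With high probability, the CORP binning satisfies*

*(a) $N\le Cn^{1-\gamma}$ for some constant $\gamma>0$, under (G);*

*(b) $N\le Cn^{1-1/d}L^3$, under (R) with a monotone CEP.*

We begin with three deterministic lemmas. Write $\operatorname{osc}(\theta;A)$ for the diameter of $\theta(A)$, taken to be zero if $A$ is empty. We use the same notation for sets of cases. Let $U(a,r)$ be the open ball in $\mathbb A$. The first lemma is a form of the known fact that monotone maps have bounded variation (18).

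**Lemma 1.** *Let $\theta$ be cyclically monotone on a set $A$ of diameter at most $\ell$, with $M=\operatorname{osc}(\theta;A)<\infty$. For $r>0$,*
$$\int_{\mathbb A}\operatorname{osc}(\theta;A\cap U(a,r))\,da\le CMr(\ell+r)^{d-1}.$$
*Moreover, summing over the cells $R$ of side $h\le\ell$, we have $\sum_R\operatorname{osc}(\theta;A\cap R)\le CM(\ell/h)^{d-1}$.*

**Proof.** After subtracting a constant vector, $|\theta|\le M$. Extend $\varphi$ to $\mathbb A$ as the supremum of the affine functions in [5]. The extension is convex and $M$-Lipschitz, with subgradient $\theta(b)$ at $b\in A$.

Fix $a$, a subgradient $\xi$ at $a$, and $b\in A\cap U(a,r)$. The function $\psi(x)=\varphi(x)-\varphi(a)-\langle\xi,x-a\rangle$ is nonnegative and has subgradient $\theta(b)-\xi$ at $b$. Therefore $D_u(a):=\varphi(a+u)+\varphi(a-u)-2\varphi(a)$ is nonnegative, and
$$D_u(a)\ge\psi(a+u)\ge\langle\theta(b)-\xi,u\rangle-r|\theta(b)-\xi|.$$
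Let $u$ be uniform on the ball of radius $3r$ in $H$. With probability at least $c$, the right side is at least $r|\theta(b)-\xi|$. Hence the integrand in the lemma is at most $Cr^{-1}\mathbb ED_u(a)$.

The integrand vanishes outside a ball $V$ of radius $\ell+r$. With $g(a)=\varphi(a)-\varphi(a-u)$ we have $|g|\le3Mr$, and so
$$\int_VD_u=\int_{V+u}g-\int_Vg\le CMr^2(\ell+r)^{d-1}.$$
This proves the first claim.

For the second, choose $b_R$ in each nonempty $A\cap R$, and take $r=(1+\sqrt K)h$. Then $A\cap R\subset U(a,r)$ for all $a\in U(b_R,h)$. The balls $U(b_R,h)$ have bounded overlap, so the claim follows from the first. ∎

For $k\ne l$, define the nonempty open convex cone
$$\Gamma_{kl}=\Big\{\sum_{t\ne k}\lambda_t(e_t-e_k):\ \text{all }\lambda_t>0,\ \lambda_l>\tfrac34\sum_{t\ne k}\lambda_t\Big\}\subset H.$$
A set $J$ of cases *supplies* a set $I$ *$s$ times* if, for every $i\in I$ and all $k\ne l$, at least $s$ cases $j\in J$ have $y_j=e_k$ and $x_j-x_i\in\Gamma_{kl}$.

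**Lemma 2.** *Suppose that $J$ supplies $I$ $s$ times, where $s\ge1$ is an integer. Let $\theta\in\mathcal C$ with $M=\operatorname{osc}(\theta;I)>0$. Then $J$ contains $s$ disjoint pairs $B$ with $\operatorname{cov}_B(\theta)\le-M/(10\sqrt K)$.*

**Proof.** Let $m=M/(5\sqrt K)$. Call $\{j,j'\}\subset J$ a *violator* if $\langle\theta_j-\theta_{j'},y_j-y_{j'}\rangle<-m$. The covariance of a violator is half of this inner product, and its two outcomes differ.

Suppose that a maximal family of disjoint violators has fewer than $s$ members, and delete them. This removes fewer than $s$ cases of each class. The remaining set $J'$ contains no violator and still supplies $I$ once.

For $k<l$, put
$$c_{kl}=\min\{\theta_j^l-\theta_j^k:j\in J',\ y_j=e_l\},\qquad c_{lk}=-c_{kl}.$$
Every $j\in J'$ with $y_j=e_k$ then satisfies
$$\theta_j^t-\theta_j^k\le c_{kt}+m\qquad(t\ne k).\tag*{[9]}$$
For $t>k$ this holds because there are no violators, and for $t<k$ it holds by definition.

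Fix $i\in I$, and let $g_{kl}=\theta_i^l-\theta_i^k-c_{kl}$. This array is antisymmetric. Choose $(k,l)$ at which it attains its maximum $g\ge0$, so that all entries are at least $-g$. Take $j\in J'$ with $y_j=e_k$ and $x_j-x_i=\sum_t\lambda_t(e_t-e_k)\in\Gamma_{kl}$.

By [5], $\langle\theta_i,x_j-x_i\rangle\le\langle\theta_j,x_j-x_i\rangle$. Combining this with [9] gives
$$\Big(\tfrac34-\tfrac14\Big)g\sum_t\lambda_t\le\sum_t\lambda_tg_{kt}\le m\sum_t\lambda_t.$$
Hence $g\le2m$.

The numbers $c_{kl}$ do not depend on $i$. So for $i,i'\in I$, any two coordinates of $\theta_i-\theta_{i'}$ differ by at most $4m$. The coordinates sum to zero, so $|\theta_i-\theta_{i'}|\le4\sqrt Km<M$. This contradicts the definition of $M$. ∎

**Lemma 3.** *Suppose that all single cases and all pairs of cases are bins. Let $I_\alpha$ be disjoint nonempty sets of cases, and let $n_0$ cases lie in none of them. Assume the following.*

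*(i) For each $\alpha$, a set $J_\alpha$ supplies $I_\alpha$ $s_\alpha\ge1$ times.*

*(ii) For each $\alpha$ and $\theta\in\mathcal C$, the set $I_\alpha$ can be partitioned into at most $N_\alpha$ bins whose covariances sum to at most $N_\alpha\operatorname{osc}(\theta;I_\alpha)$.*

*(iii) With $\eta_\alpha=10\sqrt KN_\alpha/s_\alpha$, the numbers $\rho_i=\sum_{\alpha:\,i\in J_\alpha}\eta_\alpha$ are at most one.*

*Then, with $\bar\rho_\alpha=\max_{i\in I_\alpha}\rho_i$, some exhaustive binning satisfies*
$$N(w)\le N^*:=n_0+\sum_\alpha\big\{(1+10\sqrt K)N_\alpha+\bar\rho_\alpha|I_\alpha|\big\}.$$

**Proof.** Fix $\theta\in\mathcal C$, and let $M_\alpha=\operatorname{osc}(\theta;I_\alpha)$. Give weight $1-\bar\rho_\alpha$ to each bin from (ii). If $M_\alpha>0$, give weight $\eta_\alpha$ to each of the $s_\alpha$ pairs from Lemma 2. Weights are added if a bin occurs more than once.

Each case now has total weight at most one, and we put the remainder on its singleton. For a case in $I_\alpha$, the remainder is at most $\bar\rho_\alpha$. This gives a binning with $N(w)\le N^*$ and
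$$\sum_Bw_B\operatorname{cov}_B(\theta)\le\sum_\alpha\Big(N_\alpha M_\alpha-\frac{\eta_\alpha s_\alpha M_\alpha}{10\sqrt K}\Big)=0.$$

It remains to remove the dependence on $\theta$. The residual vectors $(y_i-z_i)_i$ of binnings with $N(w)\le N^*$ form a compact convex set. Suppose it were disjoint from the polar cone of $\mathcal C$. Since $\mathcal C$ is closed, strict separation would give a $\theta\in\mathcal C$ with $\sum_i\langle\theta_i,y_i-z_i\rangle>0$ throughout this set. We have just ruled this out. So one of these binnings satisfies [7]. ∎

We also need two standard probability bounds. By Chernoff's bounds, a binomial count with mean $\mu$ exceeds $2\mu+CL$ with probability at most $n^{-4}$. It falls below $\mu/2$ with probability at most $e^{-\mu/8}$.

Next, let $\varepsilon_i=y_i-p_i$, and condition on the forecasts. Apply Hoeffding's inequality and a union bound over bins. For any fixed vector-valued map $u$ of the forecast, with high probability all bins satisfy
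$$\Big|\sum_{i\in B}\varepsilon_i\Big|^2\le C|B|L,\qquad\Big|\sum_{i\in B}\langle u_i-\bar u_B,\varepsilon_i\rangle\Big|^2\le CL\sum_{i\in B}|u_i-\bar u_B|^2.\tag*{[10]}$$

In both parts of Theorem 2, $X$ has a density and $d\ge2$. Almost surely the forecasts are distinct and no three are collinear, so singletons and pairs are bins. We may assume that $n$ is large. None of the events used below depends on $\theta$.

**Proof of Theorem 2(a).** Let $b=a/(1+a)$. Hölder's inequality gives, for Borel sets $A$ and all $k$,
$$\mathbb P(X\in A)\le C\operatorname{vol}(A)^b,\qquad\mathbb P(X\in A)\le C\,\mathbb P(X\in A,\,Y=e_k)^b.\tag*{[11]}$$
Choose dyadic numbers $h\asymp n^{-b/(4d(d+2))}$ and $h'\asymp n^{-1/(2d)}$.

*Step 1: Supply.* Call a cell $Q$ of side $h$ *heavy* if $\mathbb P(X\in Q,\,Y=e_k)\ge h^{d+1}$ for all $k$. Since $O(h^{-d})$ cells meet $\Delta$, the other cells have total probability $O(h^b)$, by [11]. Call a heavy cell $Q$ *good* if, for all $k\ne l$, some heavy cell $Q'$ satisfies $Q'-Q\subset\Gamma_{kl}$.

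Fix $(k,l)$ and a unit vector $v\in\Gamma_{kl}$. Cover $\Delta$ by $O(h^{1-d})$ tubes of width $h$ parallel to $v$. If two cells meet the same tube and are at least $Ch$ apart, the one further along $v$, minus the other, lies in $\Gamma_{kl}$. So each tube meets only $O(1)$ heavy cells that fail the condition for $(k,l)$. The heavy cells that are not good therefore have total volume $O(h)$ and probability $O(h^b)$.

Let $I$ consist of the cases in good cells. With high probability, $n_0\le Cnh^b$, and the set of all cases supplies $I$ $s=\lceil nh^{d+1}/2\rceil$ times.

*Step 2: Partition.* Partition $I$ by the $O(n^{1/2})$ cells $R$ of side $h'$. With high probability, each such cell holds at most $2n\mathbb P(X\in R)+CL$ cases.

Fix $\theta\in\mathcal C$, and let $M=\operatorname{osc}(\theta;I)$. We have $\operatorname{cov}_B(\theta)\le|B|\operatorname{osc}(\theta;B)$. By Lemma 1, the cells with oscillation above $M\sqrt{h'}$ have total volume $O(\sqrt{h'})$. By [11], they hold $O(nh'^{\,b/2}+n^{1/2}L)$ cases. The covariances thus sum to at most $CMn^{1-b/(4d)}$.

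So Lemma 3 applies to the single set $I$, with $N_\alpha=Cnh^{d+2}$ and $\eta_\alpha\le Ch$. It gives $N\le Cnh^b$. ∎

**Proof of Theorem 2(b).** Under (R), condition (M2) implies (M1), with $\tau$ the projection of $\log p$ and $\kappa=\delta/2$. So assume (M1). By the Cauchy–Schwarz inequality, $\operatorname{osc}(\tau;\Omega)\le\sqrt2/\kappa$, and $\operatorname{osc}(p;A)\le\operatorname{osc}(\tau;A)/\kappa$ for all $A\subset\Omega$.

The proof combines a Whitney decomposition, adaptive dyadic approximation as in (19), and a dyadic telescoping argument as in (20).

*Step 1: Patches.* Call a cell of side $\ell$ *interior* if its $2\ell$-neighborhood in $\mathbb A$ lies in $\Omega$. Let $\ell_0=\Lambda L^2n^{-1/d}$, where the constant $\Lambda\ge1$ is chosen in Step 3. The other constants do not depend on $\Lambda$ until then. The *patches* are the maximal interior cells $Q$ of side $\ell\ge\ell_0$. They are disjoint.

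Let $Q^*$ be the $\ell$-neighborhood of $Q$. The parent of $Q$ is not interior, so every point of $Q^*$ has distance between $\ell$ and $C\ell$ from $\mathbb A\setminus\Omega$. Consequently, each point lies in $O(1)$ of the sets $Q^*$, and the corresponding patches have comparable sides.

The points of $\Omega$ within distance $t$ of its boundary have volume $O(t)$. Hence there are $O(\ell^{1-d})$ patches of side $\ell$. Points outside all patches lie within $C\ell_0$ of the boundary, so $n_0\le Cn\ell_0$ with high probability.

Let $I_Q$ and $J_Q$ be the cases in $Q$ and $Q^*$, and put $\nu=n\ell^d\ge L^4$. We discard patches without cases. Given $x_i\in Q$, the part of $x_i+\Gamma_{kl}$ within distance $\ell$ of $x_i$ lies in $Q^*$ and has volume $c\ell^d$. The number of other cases of class $k$ in this set is binomial with mean at least $c\nu$.

Take a union bound over $i,k,l$. With high probability, $J_Q$ supplies $I_Q$ $s_Q=\lceil c\nu\rceil$ times, for every $Q$. We may also assume [10], and that each cell of side $h$ with $nh^d\ge L$ holds at most $Cnh^d$ cases.

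*Step 2: Partition of a patch.* We verify (ii) of Lemma 3 with $N_Q=C\nu^{1-1/d}L^2$. Fix $Q$ and $\theta\in\mathcal C$, and let $M=\operatorname{osc}(\theta;I_Q)$. If $M=0$, the single bin $I_Q$ suffices, so assume $M>0$.

Let $j^*$ be the largest integer with $2^{j^*d}\le\nu/L$. A subcell of $Q$ has *depth* $j$ if its side is $\ell2^{-j}$. We identify subcells with their sets of cases, and put
$$\omega(R)=\operatorname{osc}(\theta;R)/M+\operatorname{osc}(p;R)\le3.$$
Lemma 1, applied to $\theta$ and to $\tau$, gives
$$\sum_{R\text{ of depth }j}\omega(R)\le C2^{j(d-1)}.\tag*{[12]}$$

Starting from $Q$, split a cell of depth $j<j^*$ into its at most $2^K$ children whenever $\nu2^{-jd}\omega(R)^2>1$. By [12] and $d\ge2$, the number of cells split at depth $j$ is at most
$$C\nu^{1/2}2^{j(d/2-1)}\le C\nu^{1-1/d}.$$
The nonempty terminal cells therefore partition $I_Q$ into at most $C\nu^{1-1/d}L$ bins. For each of them,
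$$\operatorname{cov}_B(\theta)=\sum_{i\in B}\langle\theta_i-\bar\theta_B,p_i-\bar p_B\rangle+\sum_{i\in B}\langle\theta_i-\bar\theta_B,\varepsilon_i\rangle.\tag*{[13]}$$

The first sum is at most $M|B|\omega(B)^2$. For a terminal cell of depth less than $j^*$, this is at most $CM$. By [12], the terminal cells of depth $j^*$ contribute at most $CM\nu2^{-j^*}\le CM\nu^{1-1/d}L^{1/d}$ in total.

For the second sum, let $R_j(i)$ be the cell of depth $j$ that contains case $i$. If $B$ has depth $j_B$, then
$$\theta_i-\bar\theta_B=\sum_{j=j_B+1}^{j^*}\big(\bar\theta_{R_j(i)}-\bar\theta_{R_{j-1}(i)}\big)+\big(\theta_i-\bar\theta_{R_{j^*}(i)}\big).$$
The $j$th term is constant on cells of depth $j$, and its norm is at most $M\omega(R_{j-1}(i))$. The last term has norm at most $M\omega(R_{j^*}(i))$. By [10] and [12], the second sums in [13] total at most
$$CM\sum_{j=1}^{j^*}2^{j(d-1)}(L\nu2^{-jd})^{1/2}+CM\nu2^{-j^*}\le CM\nu^{1-1/d}L^{3/2}.$$
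This proves (ii).

*Step 3: Assembly.* We have $\eta_Q\le CL^2n^{-1/d}/\ell\le C/\Lambda$. By Step 1, all $\rho_i\le C/\Lambda$, and we choose $\Lambda$ so that this is at most one. Step 1 also gives $\bar\rho_Q\le CL^2n^{-1/d}/\ell$, whence $\bar\rho_Q|I_Q|\le C\nu^{1-1/d}L^2$. Lemma 3 yields
$$N\le Cn\ell_0+CL^2n^{1-1/d}\sum_Q\ell(Q)^{d-1}.$$
Each of the $O(L)$ possible sides contributes $O(1)$ to the last sum. ∎

## Appendix C: Consistency and rates of convergence

Define
$$\mathsf{MSE}=\frac1n\sum_Bw_B\sum_{i\in B}|\bar y_B-p_i|^2,\qquad\bar{\mathsf S}_P=\frac1n\sum_i\mathsf S(p_i,p_i).$$
By convexity, MSE also bounds the mean squared error of the $z_i$.

**Theorem 3.** *Let $K\ge2$. With high probability, every exhaustive binning satisfies the following, where $N=N(w)$.*

*(a) For any CEP, $\bar{\mathsf S}_C\ge\bar{\mathsf S}_P-C(NL/n)^{1/2}$ for all proper $\mathsf S$ with values in $[0,1]$.*

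*(b) If the CEP is monotone, then $\mathsf{MSE}\le CNL/n$. Moreover, $|\bar{\mathsf S}_C-\bar{\mathsf S}_P|\le C(NL/n)^{1/2}$ for all $\mathsf S$ as in (a).*

*(c) If the CEP is monotone, then under the Brier score*
$$\Big|\mathsf{MCB}-\frac1n\sum_i\big(|x_i-y_i|^2-|p_i-y_i|^2\big)\Big|\le CNL/n.$$

*(d) Assume also (R). For a new forecast $X$, draw $\hat X$ from the recalibrated forecast of the nearest $x_i$. Then, conditionally on the data,*
$$\mathbb E|\hat X-p(X)|^2\le CNL^2/n+C(L/n)^{1/d}.$$

Combine this with Theorem 2 and the law of large numbers. Let $K\ge3$, and assume (G) and a monotone CEP. For every bounded measurable proper rule, the CORP term MCB then converges almost surely to $\mathbb E\,\mathsf S(X,Y)-\mathbb E\,\mathsf S(p(X),Y)$.

The average in (c) differs from its population value by $O_P(n^{-1/2})$. Hence (b), (c) and Theorem 2(b) give the upper bounds in Table 1. By Jensen's inequality, the bound in (d) also applies to the squared calibration error out of sample.

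**Proof.** We work on the event [10], with $u=p$ and, under (M1), also $u=\tau$.

(a) The function $q\mapsto\mathsf S(q,q)=\min_{q'}\mathsf S(q',q)$ is concave and $\sqrt K$-Lipschitz. Hence
$$|B|\,\mathsf S(\bar y_B,\bar y_B)\ge\sum_{i\in B}\mathsf S(p_i,p_i)-C(|B|L)^{1/2}.$$
Sum with weights $w_B$, and use $\sum_Bw_B|B|^{1/2}\le(Nn)^{1/2}$.

(b) Let $V_B=\sum_{i\in B}|p_i-\bar p_B|^2$. Then
$$n\,\mathsf{MSE}=\sum_Bw_B\big(V_B+|B|\,|\bar\varepsilon_B|^2\big),\qquad|B|\,|\bar\varepsilon_B|^2\le CL.\tag*{[14]}$$

Assume (M1), and let $T_B=\sum_{i\in B}|\tau_i-\bar\tau_B|^2$. Average (M1) over all pairs in $B$, and use [13] and [10]:
$$\kappa(V_B+T_B)\le\operatorname{cov}_B(\tau)+C(LT_B)^{1/2}\le\operatorname{cov}_B(\tau)+\kappa T_B+CL.$$
Now [7] gives $\sum_Bw_BV_B\le CNL$, which bounds MSE.

Assume instead (M2). Then $(p_i)$ is isotonic for the logarithmic score. By Theorem 1(c),
$$\sum_Bw_BZ_B(\bar y_B)\ge0,\qquad Z_B(q):=\sum_{i\in B}\log\frac{\langle q,y_i\rangle}{\langle p_i,y_i\rangle}.$$
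For fixed $q$, conditionally on the forecasts,
$$\mathbb E\,e^{Z_B(q)/2}=\prod_{i\in B}\sum_k(q^kp_i^k)^{1/2}\le\exp\Big(-\frac18\sum_{i\in B}|q-p_i|^2\Big).$$
Apply Markov's inequality, with a union bound over bins and the at most $(n+1)^K$ possible values of $\bar y_B$. With high probability, for all $B$,
$$Z_B(\bar y_B)\le CL-\frac14\sum_{i\in B}|\bar y_B-p_i|^2.$$
Summing with weights $w_B$ bounds MSE again. In either case, the Lipschitz property gives $|\bar{\mathsf S}_C-\bar{\mathsf S}_P|\le(K\,\mathsf{MSE})^{1/2}$.

(c) We have
$$\sum_{i\in B}\big(|\bar y_B-y_i|^2-|p_i-y_i|^2\big)=V_B-|B|\,|\bar\varepsilon_B|^2+2\sum_{i\in B}\langle p_i-\bar p_B,\varepsilon_i\rangle.$$
By [10], the absolute value is at most $2V_B+CL$. Sum with weights $w_B$, and use (b) and [14].

(d) Let $r=C(L/n)^{1/d}$. Cover $\Omega$ by $O(r^{-d})$ balls of radius $r/2$ centered in $\Omega$. By convexity, each has probability at least $cr^d$. So with high probability, every point of $\Omega$ is within $r$ of some forecast.

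Each $x_i$ is then the nearest forecast with probability at most $Cr^d$. Since (M1) holds under (R),
$$\mathbb E|\hat X-p(X)|^2\le Cnr^d\,\mathsf{MSE}+C\int\operatorname{osc}(\tau;\Omega\cap U(a,r))\,da.$$
Apply (b) and Lemma 1. ∎

## Appendix D: Limits for all recalibration methods

In this appendix, a *recalibration* assigns to each case an arbitrary random forecast $\hat x_i\in\Delta$. It may depend on all the data and on the population. We write $\hat{\mathbb E}$ for the average over a uniformly drawn case and this randomization, and define MCB with $\bar{\mathsf S}_C=\hat{\mathbb E}\,\mathsf S(\hat x_i,y_i)$. A recalibration is *harmless* if $\mathsf{MCB}\ge0$ for every real-valued proper scoring rule.

**Theorem 4.** *Let $K\ge3$. With high probability, every calibrated and harmless recalibration satisfies the following under the Brier score.*

*(a) If $X$ has a bounded density, then $\mathsf{MCB}\ge cn^{-1/d}$. If in addition $p(x)=x$, every exhaustive binning has $N(w)\ge cn^{1-1/d}/L$.*

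*(b) If $X$ is uniform on a sphere of positive radius in $\mathbb A$ that lies in the interior of $\Delta$, and $p(x)=x$, then $\mathsf{MCB}\ge c$ and $\hat{\mathbb E}|\hat x_i-p_i|^2\ge c$.*

**Proof.** In both parts the forecasts are almost surely distinct. Let $a_1,\dots,a_n$ be affine functions with $a_j(x_i)\le a_i(x_i)$ for all $i,j$. Define $\mathsf S(q,y)=-a_j(y)$, where $j$ maximizes $a_j(q)$, and $j=i$ at $q=x_i$. This rule is proper. For a calibrated recalibration, its mean score is $-\hat{\mathbb E}\max_ja_j(\hat x_i)$. Harmlessness therefore gives
$$\hat{\mathbb E}\max_ja_j(\hat x_i)\ge\frac1n\sum_ia_i(y_i).\tag*{[15]}$$

(a) Let $r=c_1n^{-1/d}$. Call a case *isolated* if its forecast has distance at least $r$ from all other forecasts, and at least $c_2$ from all vertices of $\Delta$. For small $c_1,c_2>0$, each case is isolated with probability at least $3/4$.

Moving one forecast changes the number of isolated cases by $O(1)$, because a ball of radius $r$ contains $O(1)$ points at mutual distance at least $r$. By the bounded differences inequality, at least $n/2$ cases are isolated with high probability.

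Put $u_i=r(y_i-x_i)/|y_i-x_i|$ for isolated cases, and $u_i=0$ otherwise. The functions
$$a_i(q)=|q|^2-|q-x_i|^2+\langle u_i,q-x_i\rangle$$
are affine. They satisfy $a_j(x_i)\le|x_i|^2=a_i(x_i)$ and $a_j(q)\le|q|^2+r^2/4$.

Under the Brier score, calibration gives $\hat{\mathbb E}|\hat x_i|^2=1-\bar{\mathsf S}_C$. So [15] yields
$$1-\bar{\mathsf S}_C+r^2/4\ge1-\bar{\mathsf S}_X+c_2r/2.$$
Thus $\mathsf{MCB}\ge c_2r/2-r^2/4$, which proves the first claim. If $p(x)=x$, Theorem 3(c) gives $\mathsf{MCB}\le CN(w)L/n$, and the second claim follows.

(b) Let the sphere have center $o$ and radius $\rho$. Put $D=|\hat x_i-o|-\rho$ and $a_i(q)=\langle x_i-o,q-o\rangle-\rho^2$. Then $a_j(x_i)\le0=a_i(x_i)$ and $a_j(\hat x_i)\le\rho D$. By [15],
$$\rho\,\hat{\mathbb E}D\ge\frac1n\sum_ia_i(y_i).$$
Expanding the Brier score about $o$ and using calibration, we find
$$\mathsf{MCB}=\hat{\mathbb E}D^2+2\Big(\rho\,\hat{\mathbb E}D-\frac1n\sum_ia_i(y_i)\Big)\ge\hat{\mathbb E}D^2.$$
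Also $|\hat x_i-x_i|\ge|D|$, so it suffices to bound $\hat{\mathbb E}D^2$ from below.

Replace $a_i$ by the zero function whenever $a_i(y_i)\le0$. The new family again satisfies the hypothesis of [15], and so
$$\rho\,\hat{\mathbb E}D_+\ge\frac1n\sum_i\langle x_i-o,y_i-x_i\rangle_+.$$
Given $X$, the variable $\langle X-o,Y-X\rangle$ has mean zero. It is not constant, because $X-o$ is a nonzero element of $H$ and all classes have positive probability. So the right side is an average of bounded independent terms with positive mean, and it exceeds $c$ with high probability. Hence $\hat{\mathbb E}D^2\ge(\hat{\mathbb E}D_+)^2\ge c$. ∎
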